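# Toroidal automorphic forms, the principal nilpotent orbit and zeros of $L$-functions

Claude

*Autonomous unpublished manuscript*

## Introduction

In this paper we study the automorphic forms on a simple group $G$ over a global field $F$ whose periods along all anisotropic maximal tori vanish. These forms were introduced by Zagier [Za] for $G=PGL_2$. We prove that a quasi-split adjoint group which is not of type $A$ has none, and that for $PGL_n$ with $n\ge3$ the unramified ones all come from zeros of Hecke $L$-functions.

We first recall the problem. Put $[H]=H(F)\backslash H(\mathbb A)$ for any algebraic group $H$. A function $\phi$ on $[G]$ is *toroidal* if
$$\phi_T(g)=\int_{[T]}\phi(tg)\,dt=0$$
for every anisotropic maximal torus $T$ and every $g\in G(\mathbb A)$. For $PGL_2$, a formula of Hecke shows that each zero of the zeta function of $F$ gives a toroidal Eisenstein series, and Zagier asked for a description of the whole toroidal space. Over number fields this was taken up by Cornelissen and Lorscheid [CL], using Waldspurger's formula [W1] and the nonvanishing of quadratic twists. Besides Eisenstein series, one finds all the cuspidal representations with $L(1/2,\pi)=0$. See [Lo] for function fields.

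The problem in higher rank is raised in [CL, Remark 1.3], and it is one of the motivations of [ALP]. Wielonsky [Wi] extended Hecke's formula to the Eisenstein series induced from characters of the parabolic subgroup of type $(n-1,1)$. Lachaud [La] related their toroidal wave packets to the work of Connes [Co]. No comparable formula is known for general automorphic forms. To our knowledge, for $n\ge3$ the toroidal space has been determined only for unramified forms over $\mathbb F_q(t)$, where it is zero, see [AP], [AM].

Our first main result (Theorem 4.1 and Corollary 5.2) holds at arbitrary level.

**Theorem.** *Let $G$ be quasi-split, adjoint, absolutely simple and not of type $A$, and let the characteristic of $F$ be zero or large in terms of the rank. Then every toroidal automorphic form on $G$ is zero. For $G=PGL_n$ with $n\ge3$, in any characteristic, every toroidal cusp form is zero.*

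Next, for an everywhere unramified quasi-character $\chi$ of $\mathbb A^\times/F^\times$, let $\Lambda(\chi)$ be the completed $L$-function. Let $\mathbf E(\chi)$ be the Eisenstein series of type $(n-1,1)$, and $\mathbf E^{(k)}(\chi)$ its $k$-th derivative in $\chi$. The second main result is Theorem 5.3.

**Theorem.** *Let $n\ge3$. Every unramified toroidal automorphic form on $PGL_n$ is a linear combination of the $\mathbf E^{(k)}(\chi)$, where $\chi$ is a zero of $\Lambda$ and $k$ is less than its multiplicity. If $F$ is a function field, or if $n\le4$, these series form a basis of the space of unramified toroidal forms.*

Thus the toroidal forms on $SL_3(\mathbb Z)\backslash SL_3(\mathbb R)/SO(3)$ realize exactly the nontrivial zeros of the Riemann zeta function, with their multiplicities. For a function field of genus $g_F$ and class number $h_F$, the space has dimension $2h_F(g_F-1)+2$ for every $n\ge3$.

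For number fields and $n\ge5$ we show that the second assertion is equivalent to a case of Artin's holomorphy conjecture, which we do not prove. We do not classify ramified toroidal Eisenstein series, nor toroidal forms on unitary groups or on groups which are not quasi-split.

The proofs use no formula for the toric periods of cusp forms. We integrate $\phi$ against a theta series on the Lie algebra, in the spirit of [JZ] and of the work [SW] on $GL_2$. As in the simple trace formula (see [W2]), a condition at one place leaves only elliptic elements on one side of the Poisson formula. A condition at a second place leaves only principal nilpotent elements on the other side. This converts toric periods into unipotent periods.

Section 1 collects notation and recollections. The theta series are constructed in Section 2, and in Section 3 we deduce that a certain Fourier coefficient of a toroidal form vanishes. Sections 4 and 5 contain the two main theorems. Two auxiliary results are proved in Appendices A and B.

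## 1. Preliminaries

**1.1.** For a finite place $u$ we use the usual symbols $F_u,O_u,k_u,q_u,\varpi_u$. Fix a nontrivial character $\psi$ of $\mathbb A/F$, and let $\nu=|\cdot|$ be the idele norm.

Throughout, $G$ is quasi-split, adjoint and absolutely simple. If $G=PGL_n$, the characteristic is arbitrary and $\mathfrak g=\mathfrak{gl}_n$, with the trace form $\langle\,,\rangle$. Otherwise $\mathfrak g=\operatorname{Lie}G$, with the Killing form, and the characteristic is zero or large in terms of the rank. We write $gX$ for the adjoint action.

Fix a Borel subgroup $B=AN$, with modulus $\delta$, and a maximal compact subgroup $K$ such that $G(\mathbb A)=B(\mathbb A)K$. Let $\mathfrak g=\bigoplus\mathfrak g_k$ be the grading by the height of absolute roots. It is defined over $F$. Let $N_k\subset N$ be the subgroup with Lie algebra $\mathfrak n_k=\mathfrak g_{\ge k}$. The highest root $\theta$ has height $h-1$, where $h$ is the Coxeter number. Choose rational root vectors $e_{\pm\theta}$.

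An *automorphic function* is a function on $[G]$ which is right invariant under an open compact subgroup of the finite adelic points and, if $F$ is a number field, is smooth of uniform moderate growth. Right translates of toroidal functions are toroidal. For a unipotent subgroup $H$ and a homomorphism $\ell:H\to\mathbb G_a$, put
$$\phi_{H,\ell}(g)=\int_{[H]}\phi(xg)\psi(-\ell(x))\,dx,\qquad \phi_H=\phi_{H,0}.$$
We call $\phi$ *abelian* if it is invariant under $G_{sc}(\mathbb A)$, where $G_{sc}$ is the simply connected cover. It is then a finite linear combination of characters of $G(\mathbb A)$.

**Lemma 1.1.** *Let $u$ be a finite place at which $G$ splits. If $\phi$ is left invariant under $N_{h-1}(F_u)$, then $\phi$ is abelian.*

*Proof.* The left stabilizer of $\phi$ in $G_{sc}(F_u)$ is closed and is normalized by the dense subgroup $G_{sc}(F)$. It is therefore normal. Since it contains a root subgroup, it is all of $G_{sc}(F_u)$. We conclude by strong approximation. ∎

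**1.2.** Let $\mathcal N$ be the nilpotent cone, i.e. the zero fibre of $\mathfrak g\to\mathfrak c=\mathfrak g/\!/G$. Fix a principal nilpotent element $e\in\mathfrak g_1(F)$, with orbit $\mathcal O$ and centralizer $Z$. The following facts are due to Kostant [Ko]. They persist in large characteristic, and for $\mathfrak{gl}_n$ the first three are elementary in any characteristic.

i) The orbit $\mathcal O$ is open in $\mathcal N$. The set $\mathfrak n^\circ=\mathcal O\cap\mathfrak n$ consists of the $X\in\mathfrak n$ whose simple root coordinates $X_\alpha$ are all nonzero, and $\mathcal O=G\times^B\mathfrak n^\circ$.

ii) The group $Z$ is a split unipotent subgroup of $N$, and $\mathfrak n^\circ\simeq Z\backslash B$. Its Lie algebra $\mathfrak z$ is graded, and $(Z\cap N_k)/(Z\cap N_{k+1})=\mathfrak z_k$.

iii) The map $\mathfrak g\to\mathfrak c$ has a section over $F$ with values in $\mathfrak g_{-1}+\mathfrak b$.

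iv) If $G\ne PGL_n$, the element $e+e_{-\theta}$ is regular semisimple.

Call a finite place $u$ *good* if all these data extend to $O_u$ with the same properties, $K_u=G(O_u)$, the lattice $\mathfrak g(O_u)$ is self-dual and $\psi_u$ is unramified. Almost all places are good. At a good place $B(O_u)$ acts transitively on $\mathfrak n^\circ(O_u)$.

**1.3.** For $c>0$ let $\mathfrak S_c$ be the set of $nak\in G(\mathbb A)$ such that $|\alpha(a)|\ge c$ for all simple roots $\alpha$. Reduction theory gives $G(\mathbb A)=G(F)\mathfrak S_c$ for small $c$.

Let $A_0$ be the split part of $A$. Let $A^+\subset A_0(\mathbb A)$ consist of the $a$ whose simple root values lie in $\mathbb R_{\ge1}$, embedded diagonally at infinity. For a function field, replace $\mathbb R_{\ge1}$ by $\varpi_{u_0}^{-\mathbb N}$ for a fixed place $u_0$. Then $\mathfrak S_c\subset B(F)A^+\Omega$ for some compact set $\Omega$.

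A function on $B(F)\backslash\mathfrak S_c$ is *rapidly decreasing* if its value at $a\omega\in A^+\Omega$ is $O(\|a\|^{-M})$ for all $M$. For a function field we require instead that it vanish for large $a$. Such a function is integrable against any automorphic function.

**Lemma 1.2.** *Let $V$ be a representation of $A_0$ and let $\Sigma\subset V(F)$. Assume that for each $Y\in\Sigma$ and each simple root $\alpha$ of $A_0$, the vector $Y$ has a nonzero component of weight $-\gamma$, where $\gamma$ is a positive root involving $\alpha$. Then $\sum_{Y\in\Sigma}|\varphi(a^{-1}Y)|$ is rapidly decreasing on $A^+$, uniformly for $\varphi$ in a compact family of Schwartz–Bruhat functions.*

*Proof.* Dominate the family by a product of Schwartz–Bruhat functions of the coordinates in a weight basis. The sum over any one coordinate is polynomially bounded in $a$. Choose $\alpha$ with $|\alpha(a)|$ maximal. For $\gamma$ involving $\alpha$, the sum over the nonzero values of a coordinate of weight $-\gamma$ is rapidly decreasing in $|\gamma(a)|\ge|\alpha(a)|$. ∎

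## 2. Theta series on the Lie algebra

**2.1.** An element of $\mathfrak g$ over a field is *elliptic* if it is regular semisimple and lies in no proper rational parabolic subalgebra. Its centralizer is then an anisotropic maximal torus.

Let $v$ be a good place at which $G$ splits, and let $\mathcal Y\subset\mathfrak g(k_v)$ be an elliptic $G(k_v)$-orbit. For $\mathfrak{gl}_n$ such an orbit always exists. In general it exists for large $q_v$, since the Lie algebra of a Coxeter torus then contains a regular element. Put
$$\Phi_v(X)=\mathbf 1_{\mathfrak g(O_v)}(X)\sum_{Y\in\mathcal Y}\psi_v(\varpi_v^{-1}\langle X,Y\rangle).\tag{2.1}$$
This function is $K_v$-invariant. Its Fourier transform $\hat\Phi_v$ is supported on the $Y$ such that $\varpi_vY$ is integral with reduction in $\mathcal Y$. These elements are elliptic over $F_v$, because every parabolic subalgebra is $K_v$-conjugate to a standard one.

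**Lemma 2.1.** *Put $f_v=q_v\mathbf 1_{\varpi_vO_v}-\mathbf 1_{O_v}$. There is a constant $c_v>0$ such that, for $X\in\mathfrak g_1(F_v)$,*
$$\int_{\mathfrak n_2(F_v)}\Phi_v(X+X')\,dX'=c_v\prod_\alpha f_v(X_\alpha).$$
*In particular $\Phi_v(e)\ne0$.*

*Proof.* We may assume that $X$ is integral. Integration retains in (2.1) only the $Y$ in $\mathcal Y\cap(\mathfrak g_{-1}+\mathfrak b)$. This set is nonempty, by 1.2 iii) and Lang's theorem, and it is stable under $A(k_v)$. By ellipticity its elements have $Y_{-\alpha}\neq0$ for every simple root $\alpha$. Since $G$ is adjoint, every family of nonzero values $(Y_{-\alpha})$ occurs equally often. This gives the formula. Finally, $\Phi_v$ is constant on $e+\mathfrak n_2(O_v)\subset K_ve$. ∎

**2.2.** Fix a second finite place $w$. A *test function* is a product $\Phi=\prod\Phi_u$ of functions $\Phi_u\in C_c^\infty(\mathfrak g(F_u))$ with the following properties: $\Phi_u=\mathbf 1_{\mathfrak g(O_u)}$ for almost all $u$, the factor $\Phi_v$ is given by (2.1), and the restriction of $\Phi_w$ to $\mathcal N(F_w)$ is supported in $\mathcal O(F_w)$.

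Note that any element of $C_c^\infty(\mathcal O(F_u))$, extended by zero to $\mathcal N(F_u)$, is the restriction of some $\Phi_u$. Put
$$\vartheta(g)=\sum_{X\in\mathfrak n(F)}\Phi(g^{-1}X).$$

**Proposition 2.2.** *The function $\vartheta$ is supported in some $\mathfrak S_c$ and is rapidly decreasing. If $\phi$ is toroidal, then*
$$\int_{B(F)\backslash G(\mathbb A)}\phi(g)\vartheta(g)\,dg=0.\tag{2.2}$$

*Proof.* Suppose that $\Phi(g^{-1}X)\ne0$, where $g=nak$ and $X\in\mathfrak n(\mathbb A)$ has a rational component in $\mathfrak g_1$. The $X_\alpha$ are nonzero by the condition at $w$, and the $\alpha(a)^{-1}X_\alpha$ lie in a fixed compact set. The product formula gives $g\in\mathfrak S_c$.

Poisson summation on $\mathfrak n$ yields, for $a\omega\in A^+\Omega$,
$$\vartheta(a\omega)=\delta(a)\sum_{Y\in\mathfrak g_{<0}(F)}\varphi_\omega(a^{-1}Y),\qquad\varphi_\omega(Y)=\int_{\mathfrak b(\mathbb A)}\hat\Phi(\omega^{-1}(Y+Y'))\,dY'.\tag{2.3}$$
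By the condition at $v$, the terms with $Y$ in a proper standard parabolic subalgebra vanish. By Lemma 1.2 the sum of the absolute values of the terms is rapidly decreasing.

The image of the support of $\Phi$ in $\mathfrak c(\mathbb A)$ is compact, so it contains finitely many rational points. Multiply $\Phi_w$ by the characteristic function of the inverse image of a small compact open neighbourhood of $0\in\mathfrak c(F_w)$. This removes all those points except $0$, and it does not change $\vartheta$. Now 1.2 i) and Poisson summation on $\mathfrak g$ give
$$\sum_{\gamma\in B(F)\backslash G(F)}\vartheta(\gamma g)=\sum_{X\in\mathfrak g(F)}\Phi(g^{-1}X)=\sum_{Y\in\mathfrak g(F)\text{ elliptic}}\hat\Phi(g^{-1}Y).$$
By Lemma 1.2 the last sum may be integrated termwise against $\phi$. The class of an element $Y$ with centralizer $T$ contributes
$$\int_{T(\mathbb A)\backslash G(\mathbb A)}\phi_T(g)\hat\Phi(g^{-1}Y)\,dg=0.\qquad∎$$

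**2.3.** The following consequence in rank one will be needed for the group of type $C_2$.

**Corollary 2.3.** *Let $G=PGL_2$ and $a(x)=\operatorname{diag}(x,1)$. If $\phi$ is toroidal and $\phi_N(a(x))$ decreases rapidly as $|x|\to\infty$, then $\phi_N(a(x))=0$ for all $x$.*

*Proof.* Put $f(x)=|x|^{-1}\phi_N(a(x))$. Take a finite set $S$ of places containing $w$ and the archimedean places, such that $\phi$ is $K^S$-invariant and $\mathbb A^\times=F^\times F_S^\times\prod_{u\notin S}O_u^\times$. Take $v\notin S$, and $\Phi_u=\mathbf 1_{\mathfrak g(O_u)}$ for the other $u\notin S$.

At the places of $S$ put $\Phi_S(\bar n^{-1}ye)=\varphi(y)\Psi(\bar n)$ on the big cell. Here $\varphi\in C_c^\infty(F_S^\times)$, and $\Psi$ is a smooth function with compact support on the opposite unipotent group. Let $\Psi$ tend to the Dirac mass in (2.2). The decay of $f$ allows us to unfold the sum over $F^\times$. As $\varphi$ is arbitrary, we obtain
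$$\sum_{\mathfrak a}c(\mathfrak a)f(x\mathfrak a^{-1})=0$$
for $x\in F_S^\times$, hence for all $x$. Here $\mathfrak a$ runs over the effective divisors prime to $S$, the numbers $c(\mathfrak a)=\Phi^S(\mathfrak ae)$ are bounded, and $c(1)\ne0$ by Lemma 2.1.

Thus the finite number $m=\sup_{|x|\ge\varepsilon}|x|^M|f(x)|$ satisfies $m\le Cm\sum_{\mathfrak a\ne1}(\mathrm N\mathfrak a)^{-M}$. For large $M$ this forces $m=0$. ∎

## 3. Vanishing of a Fourier coefficient

**3.1.** Assume that $G$ has absolute rank at least two. Put $U=N_{h-2}$ and $H=ZU$. The formula
$$xe=e+\ell(x)e_\theta$$
defines a homomorphism $\ell:H\to\mathbb G_a$ with kernel $Z$. Its restriction to $U$ factors through $\mathfrak g_{h-2}$, where it is given by $[y,e]=\ell(y)e_\theta$. It is nonzero on each root space of height $h-2$. For $PGL_n$ we have $\ell(x)=x_{1,n-1}-x_{2,n}$ on $U$.

**Theorem 3.1.** *If $\phi$ is toroidal, then $\phi_{U,\ell}=0$.*

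We show in 3.2 that $\phi_{H,\ell}=0$, and in 3.3 we remove the integration over $Z$.

**3.2.** By right translation it is enough to prove that $\phi_{H,\ell}(1)=0$. Let $S$ be a finite set of places containing $w$, outside which all places are good and $\phi$ is $K_u$-invariant. Take $v\notin S$, and $\Phi_u=\mathbf 1_{\mathfrak g(O_u)}$ for the other $u\notin S$. For $t\in F$ put
$$\Phi^t(g)=\int_{\mathbb A}\Phi(g^{-1}(e+ze_\theta))\psi(-tz)\,dz=\prod_u\Phi_u^t(g_u).$$
Then $\Phi^t(xg)=\psi(-t\ell(x))\Phi^t(g)$ for $x\in H(\mathbb A)$. Since $B(F)$ is transitive on $\mathfrak n^\circ(F)$, Poisson summation in $z$ gives
$$\vartheta(g)=\sum_{\gamma\in H(F)\backslash B(F)}\ \sum_{t\in F}\Phi^t(\gamma g).$$

The function $\sum_\gamma\sum_{t\ne0}|\Phi^t(\gamma g)|$ is supported in $\mathfrak S_c$ and is rapidly decreasing. To see this, apply Lemma 1.2 to the space $\mathfrak n/\mathfrak g_{h-1}\oplus\mathfrak g_{1-h}$ and to the partial Fourier transforms of $X\mapsto\Phi(\omega^{-1}X)$ along $e_\theta$. The hypothesis holds because $\theta$ involves every simple root.

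The group $H/Z$ acts on $\mathcal O=Z\backslash G$ on the left. We may therefore replace $\Phi_w(g^{-1}e)$ by the average of $\Phi_w(g^{-1}(e+ze_\theta))\psi_w(-z)$ over $z\in\varpi_w^{-m}O_w$, and we still have a test function. This deletes the terms with $t$ outside a small $w$-adic neighbourhood of $1$ and leaves the other terms unchanged. Let $m\to\infty$ in (2.2). By dominated convergence,
$$\int_{H(\mathbb A)\backslash G(\mathbb A)}\phi_{H,\ell}(g)\Phi^1(g)\,dg=0.\tag{3.1}$$

We claim that the integrand vanishes unless $g_u\in H(F_u)K_u$ for all $u\notin S$. Suppose that it does not vanish at $g$. After multiplying $g_u$ on the left by an element of $H(F_u)$, we have $g_u=nak$ with $(na)^{-1}e\in\mathfrak n(O_u)$. Hence $|\alpha(a)|_u\ge1$ for all absolute simple roots $\alpha$.

On the other hand, $\phi_{H,\ell}(g)\ne0$ forces $\psi_u\circ\ell$ to be trivial on $naU(O_u)(na)^{-1}$. Hence $|\beta(a)|_u\le1$ for all roots $\beta$ of height $h-2$. Every simple root occurs in some such $\beta$. Indeed, in type $A_r$ these roots are $\theta-\alpha_1$ and $\theta-\alpha_r$. In the other types there is a single one, $\theta-\alpha$, and $\alpha$ has coefficient two in $\theta$.

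So $|\alpha(a)|_u=1$ for all $\alpha$, and $(na)^{-1}e\in\mathfrak n^\circ(O_u)=B(O_u)e$. The claim follows.

For $u\notin S$ and $k\in K_u$ we have $\Phi_u^1(k)=\Phi_u(e)$. This equals $1$ if $u\neq v$, and it is nonzero for $u=v$ by Lemma 2.1. Therefore (3.1) becomes
$$\int_{Z(F_S)\backslash G(F_S)}\phi_{H,\ell}(g)\Phi_S(g^{-1}e)\,dg=0.$$
For $u\in S$, the restriction of $\Phi_u$ to $\mathcal O(F_u)$ may be any smooth function with compact support. Hence $\phi_{H,\ell}(1)=0$.

**3.3.** We now use an exchange of roots in the style of [GRS]. Put $H_k=(Z\cap N_k)U$, so that $H_1=H$ and $H_{h-2}=U$. Let $1\le k\le h-3$ and assume that $\phi_{H_k,\ell}=0$. Since $H_k/H_{k+1}=\mathfrak z_k$, we have
$$\phi_{H_{k+1},\ell}=\sum_{\lambda\in\mathfrak z_k^*(F)}\phi_{H_k,\ell+\lambda}.$$

Let $\gamma\in N_{h-2-k}(F)$ have image $y\in\mathfrak g_{h-2-k}$, and let $x\in H_k$ have image $z\in\mathfrak z_k$. Their commutator lies in $U$ and has image $[y,z]$ in $\mathfrak g_{h-2}$. Thus $\gamma$ normalizes $H_k$, and
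$$\phi_{H_k,\ell+\lambda_y}(g)=\phi_{H_k,\ell}(\gamma g)=0,\qquad\text{where }\lambda_y(z)=\ell([y,z]).$$
It remains to see that every $\lambda$ is of the form $\lambda_y$. Equivalently, no nonzero $z\in\mathfrak z_k$ should be killed by all the $\lambda_y$.

For $\mathfrak{gl}_n$ the space $\mathfrak z_k$ is spanned by $e^k$, and we may take for $y$ the matrix unit $E_{1,n-1-k}$.

In the other cases, suppose that $\langle e_{-\theta},[[y,z],e]\rangle=0$ for all $y$. By invariance of the form,
$$[e,[z,e_{-\theta}]]=[z,[e,e_{-\theta}]]=0.$$
So $[z,e_{-\theta}]$ is an element of $\mathfrak z$ of negative degree, and it vanishes. The nilpotent element $z$ then commutes with the regular semisimple element $e+e_{-\theta}$, whence $z=0$.

We conclude that $\phi_{H_{k+1},\ell}=0$. Theorem 3.1 follows by induction. ∎

## 4. Groups which are not of type $A$

**4.1.** Our first main theorem requires no finiteness under Hecke operators.

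**Theorem 4.1.** *If $G$ is not of type $A$, then every toroidal automorphic function is zero.*

We will show that a toroidal function is abelian. This suffices, by the following lemma, which is proved in Appendix A.

**Lemma 4.2.** *If $G$ is not of type $A$, then an abelian toroidal function is zero.*

Assume first that $G$ is not of type $C$, where we count $B_2$ as $C_2$. Then $\theta$ is the fundamental weight attached to a simple root $\alpha$, which is fixed by the Galois group. The group $U$ is the product of the root subgroups of $\theta$ and $\theta-\alpha$. It is the standard representation of the copy of $SL_2$ attached to $\alpha$.

As $SL_2(F)$ permutes transitively the nontrivial characters of $[U]$, Theorem 3.1 gives $\phi=\phi_U$. By Lemma 1.1, $\phi$ is abelian.

**4.2.** Now let $G=PGSp(V)$ with $\dim V=2n\ge4$. Here $\phi_{U,\ell}$ vanishes for holomorphic Siegel cusp forms, so a further argument is needed.

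Fix an isotropic plane $L$. Let $R$ be the unipotent radical of its stabilizer, and let $J\simeq\operatorname{Sym}^2L$ be the centre of $R$. Elements of $J^*$ are binary quadratic forms. The next lemma is essentially due to Howe [Ho].

**Lemma 4.3.** *If $\phi_{J,t}=0$ for all nondegenerate $t\in J^*(F)$, then $\phi$ is abelian.*

*Proof.* Fix a finite place $u$. Let $\Pi$ be the representation of $Sp(L\oplus L^*)(F_u)$ generated by $\phi$. Let $f\in C_c^\infty(J(F_u))$ have a Fourier transform which vanishes on the degenerate forms. For $\phi_1\in\Pi$, Fourier expansion shows that $\Pi(f)\phi_1$ vanishes on $G(\mathbb A^u)$, hence everywhere by weak approximation. So the twisted Jacquet modules of $\Pi$ for nondegenerate characters of $J(F_u)$ are zero.

Suppose that $N_{h-1}(F_u)$ acts nontrivially on $\Pi$. Then $\Pi$ has a nonzero twisted Jacquet module for some nontrivial character of this group. By the Stone–von Neumann theorem, this module over the Jacobi group is the tensor product of a Weil representation and a genuine smooth representation $\sigma$ of the metaplectic cover of $SL_2(F_u)$.

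This cover is generated by unipotent subgroups. Hence $\sigma$ has a nonzero Whittaker functional for some nontrivial character. Its tensor product with evaluation at $0$ in the Schrödinger model transforms under $J(F_u)$ by a nondegenerate diagonal form. This is a contradiction.

Thus $N_{h-1}(F_u)$ fixes $\phi$. The same holds for every right translate of $\phi$, so Lemma 1.1 applies. ∎

**4.3.** Suppose that $\phi$ is toroidal and not abelian. Choose a nondegenerate $t_0$ with $\phi_{J,t_0}\ne0$.

There is an element $\eta\in J(F)$ with $t_0(\eta)=0$ whose discriminant is not a square. Indeed, if $t_0=\operatorname{diag}(a,b)$, the discriminant on its kernel is the form $abx^2+y^2$. The group of proper similitudes of $\eta$ is $F'^\times$, for a quadratic field $F'\subset\operatorname{End}L$.

By Witt's theorem we may identify $V$ with the trace form of a skew-hermitian $F'$-space of maximal Witt index, in which $L$ is an isotropic line. Put $G'=PU(V)$, and let $D\subset G$ be the torus $F'^\times/F^\times$. The function
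$$\phi'(g)=\int_{[D]}\phi(dg)\,dd,\qquad g\in GU(V)(\mathbb A),$$
descends to $[G']$ by Hilbert's Theorem 90. It is toroidal, because the inverse image in $GU(V)/\mathbb G_m$ of an anisotropic maximal torus of $G'$ is an anisotropic maximal torus of $G$.

An element $z\in D$ fixes $\eta$ and acts on the plane $\eta^\perp\subset J^*$ by $z/\bar z$. The line $\mathbb G_a\eta=J\cap GU(V)$ is the highest root subgroup of $G'$, for a Borel subgroup stabilizing $L$.

If $n\ge3$, let $(U',\ell')$ be the pair attached to $G'$ in 3.1. If $n=2$, let $U'=\mathbb G_a\eta$ and $\ell'=0$. In both cases $U'\subset R$. For $t\in\eta^\perp(F)$ let $\phi_t$ be the coefficient of $\phi$ along $U'J$ for the homomorphism $(\ell',t)$.

Composed with $t_0$, the commutator is a nondegenerate pairing on $R/J$. So $R(F)$ permutes transitively the characters of $[U'J]$ which extend $\psi\circ t_0$. Hence $\phi_{t_0}\ne0$, and after a right translation we may assume that $\phi_{t_0}(1)\ne0$. For $s\in J(\mathbb A)$ let $s\phi$ be the right translate of $\phi$, and put
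$$I(s)=\big((s\phi)'\big)_{U',\ell'}(1)=\int_{[D]}\sum_{t\in\eta^\perp(F)}\phi_t(d)\,\psi(t(dsd^{-1}))\,dd.$$

We claim that $I$ is constant. If $n\ge3$ it is zero, by Theorem 3.1 for $G'$.

If $n=2$, then $G'=PGL_2$, and $a(x)$ lifts to a similitude which commutes with $D$ and acts on $J$ by the scalar $x$. In the constant term of $(s\phi-\phi)'$ at $a(x)$, the term $t=0$ cancels. The remaining part decreases rapidly as $|x|\to\infty$, by the usual estimate for $\phi-\phi_J$, see [MW, I.2]. Corollary 2.3 gives $I(s)=I(0)$.

Now $I$ is the Fourier transform of a finite measure on $\eta^\perp(\mathbb A)\simeq\mathbb A_{F'}$. This measure must therefore be supported at $0$. By Hilbert's Theorem 90, the nonzero $D(F)$-orbits in $\eta^\perp(F)$ are distinguished by the norm, so they lie in different $D(\mathbb A)$-orbits. The group $D(\mathbb A)$ acts freely on the orbit of $t_0$, and on this orbit the measure is $\phi_{t_0}(d)\,dd\ne0$. This contradiction proves Theorem 4.1. ∎

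**Remark.** The proof of Proposition 2.2 uses only tori which are anisotropic over $F_v$. In the arguments above, $v$ may be chosen split in any given finite separable extension of $F$. Hence, if $\phi$ is not abelian, the tori $T$ with $\phi_T\ne0$ have infinitely many different splitting fields.

## 5. Toroidal forms on $PGL_n$

**5.1.** Let $G=PGL_n$ with $n\ge3$. Call $\phi$ *minimal* if $\phi_{U,\ell}=0$; compare [MS]. By Theorem 3.1, toroidal functions are minimal.

Let $N_{ij}$ be the root subgroups and put $C=\prod_{i<n}N_{in}$. Let $\mathcal W$ be the coefficient of $\phi$ along $C$ for the homomorphism $c\mapsto c_{n-1,n}$. The group $GL_{n-1}(F)$ permutes transitively the nontrivial characters of $[C]$. So $\mathcal W=0$ implies $\phi=\phi_C$, and then $\phi$ is abelian.

**Lemma 5.1.** *If $\phi$ is minimal, then $\mathcal W$ is left invariant under $N_{ij}(\mathbb A)$ for all $i\le n-2$ and $j\ne i$.*

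*Proof.* Consider a nontrivial Fourier coefficient of $\mathcal W$ along $N_{12}$. It factors through a coefficient of $\phi$ along $N_{12}N_{1n}N_{n-1,n}$, for a character which is trivial on $N_{1n}$ and nontrivial on the two other factors. Conjugating by the transposition $(2,n-1)$ and by a rational diagonal matrix turns the latter into $\phi_{U,\ell}=0$.

So $\mathcal W$ is invariant under $N_{12}(\mathbb A)$. It is also invariant under $GL_{n-2}(F)$, and under $N_{i,n-1}(F)$ and $N_{in}(\mathbb A)$ for $i\le n-2$. Conjugates and commutators give the other subgroups. ∎

**Corollary 5.2.** *A toroidal cusp form on $PGL_n$, $n\ge3$, is zero.*

*Proof.* By the lemma, $\mathcal W$ factors through the constant term along the parabolic subgroup of type $(1,n-1)$. Hence $\mathcal W=0$ and $\phi=\phi_C=0$. ∎

**5.2.** From now on $K$ is the standard maximal compact subgroup, and *unramified* means $K$-invariant. Let $\mathfrak X$ be the group of quasi-characters of $\mathbb A^\times/F^\times$ which are trivial on the maximal compact subgroup of each $F_u^\times$. It is a Riemann surface, with local coordinates $s\mapsto\chi\nu^s$. Define $\operatorname{Re}\chi$ by $|\chi|=\nu^{\operatorname{Re}\chi}$.

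The completed $L$-function $\Lambda$ on $\mathfrak X$ has simple poles at $1$ and $\nu$, and its zeros lie in the strip $0<\operatorname{Re}\chi<1$. Let $m(\chi)\ge0$ be the multiplicity of $\chi$ as a zero. We have $m(\chi)=m(\nu\chi^{-1})$.

Let $\varphi$ be the standard $K$-invariant Schwartz–Bruhat function on $\mathbb A^n$. For $\operatorname{Re}\chi>1$ put
$$\mathbf E(\chi)(g)=\chi(\det g)\int_{\mathbb A^\times/F^\times}\sum_{x\in F^n\setminus0}\varphi(txg)\chi(t)^n\,d^\times t.$$
We recall its standard properties, see [JS, I, §4] and [Wi].

i) It extends meromorphically, with poles only where $\chi^n\in\{1,\nu^n\}$. The involution $g\mapsto{}^tg^{-1}$ takes $\mathbf E(\chi)$ to $\mathbf E(\nu\chi^{-1})$, up to an invertible holomorphic factor.

ii) Its constant term on $A$ is $\sum_{j=1}^nc_j(\chi)\lambda^{(j)}(\chi)$, where $c_n(\chi)=\Lambda(\chi^n)$ and
$$\lambda^{(j)}(\chi)=(\underbrace{\chi,\dots,\chi}_{j-1},\ \chi^{1-n}\nu^{n-j},\ \chi\nu^{-1},\dots,\chi\nu^{-1}).$$

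iii) Let $T$ be the torus attached to a separable field extension $F'/F$ of degree $n$. The period $\mathbf E(\chi)_T(g)$ is a Tate integral. It is the product of $\Lambda_{F'}(\chi\circ N_{F'/F})$ and a holomorphic function of $\chi$, which vanishes nowhere for a suitable $g$.

Moreover $\mathbf E(\chi)$ is minimal, because $\ell$ is nontrivial on the stabilizer in $U$ of every $x\in F^n$. Indeed, this stabilizer contains $1+z(E_{2n}-x_2x_1^{-1}E_{1n})$ if $x_1\ne0$, and $1+zE_{1,n-1}$ if $x_1=0$.

Put $\mathbf E^{(k)}(\chi)=\partial_s^k\mathbf E(\chi\nu^s)|_{s=0}$.

**Theorem 5.3.** *The series $\mathbf E^{(k)}(\chi)$ with $0\le k<m(\chi)$ are linearly independent, and their span contains the space of unramified toroidal automorphic forms. The two spaces are equal if and only if $\Lambda_{F'}(\chi\circ N_{F'/F})/\Lambda(\chi)$ has no pole in $0<\operatorname{Re}\chi<1$ for every separable field extension $F'/F$ of degree $n$. This holds if $F$ is a function field or if $n\le4$.*

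The proof rests on two propositions about constant terms.

**5.3.** Let $\phi$ be an unramified automorphic form. We view the unramified quasi-characters of $[A]$ as tuples $\mu\in\mathfrak X^n$ with product $1$, and we put $\mu_{[i]}=\mu_1\cdots\mu_i$. We may write
$$\phi_N(a)=\sum_\lambda\mathsf D_\lambda\big(\mu\mapsto\mu(a)\big),$$
where $\lambda$ runs over the finite set of *exponents* of $\phi$, and $\mathsf D_\lambda\ne0$ is a linear combination of derivatives at $\lambda$. For distinct good places $v,w$ put
$$\Xi(\chi)=(1-\chi(\varpi_v))(1-q_w\chi(\varpi_w))\Lambda(\chi).$$
This function is holomorphic on $\mathfrak X$, and it is nonzero at $1$ and at $\nu$.

**Proposition 5.4.** *Let $\phi$ be toroidal, and let $\lambda$ be an exponent whose real part differs from those of the other exponents. Then $\mathsf D_\lambda$ annihilates the ideal of germs generated by $\prod_{i<n}\Xi(\mu_{[i]})$.*

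*Proof.* Take a test function whose restriction to $\mathcal N$ is $K$-invariant, with $\Phi_u=\mathbf 1_{\mathfrak g(O_u)}$ for all finite $u\ne v,w$. Fix integers $k_1,\dots,k_{n-1}$. Let the restriction of $\Phi_w$ to $\mathfrak n=\mathfrak g_1\oplus\mathfrak n_2$ be the product of $\prod_i\mathbf 1_{\varpi_w^{k_i}O_w^\times}$ and the uniform probability density on $\varpi_w^{-m}\mathfrak n_2(O_w)$. For large $m$ this is $B(O_w)$-invariant, so it defines a $K_w$-invariant function on $\mathcal O(F_w)$.

Increasing $m$ deletes terms in (2.3), and in the limit only those with $Y\in\mathfrak g_{-1}$ remain. By dominated convergence, (2.2) becomes
$$\int_{[A]}\phi_N(a)\prod_i|x_i|^{-1}\sum_{y\in F^{n-1}}f(y_1/x_1,\dots,y_{n-1}/x_{n-1})\,da=0,\tag{5.1}$$
where $x_i=a_i/a_{i+1}$ and $f(X)=\int_{\mathfrak n_2(\mathbb A)}\Phi(X+X')\,dX'$.

The function $f$ vanishes on the coordinate hyperplanes, because of its factor at $w$. It has integral zero along each coordinate direction, by Lemma 2.1. (In one variable these are the conditions used in [Co].) Apply Poisson summation in the variables with $|x_i|\ge1$. We find that the sum in (5.1) decreases rapidly in all directions of $[A]$, with bounds which are continuous in the Schwartz function $f_\infty$. By density, (5.1) still holds when the archimedean factors of $\Phi$ are the standard Gaussians.

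With this choice $f$ is a product of functions of one variable. If $\phi_N$ is replaced by a quasi-character $\mu$, the integral (5.1) is a product of Tate integrals at the points $\kappa_i=\nu\mu_{[i]}^{-1}$. Up to a nonzero constant it equals
$$\prod_i\kappa_i(\varpi_w)^{k_i}\,(1-\kappa_i(\varpi_w))\,(q_v\kappa_i(\varpi_v)-1)\,\Lambda(\kappa_i).$$
By the functional equation, this is $\prod_i\kappa_i(\varpi_w)^{k_i}\,\Xi(\mu_{[i]})$ times an invertible holomorphic function independent of the $k_i$.

Thus $\sum_\lambda\mathsf D_\lambda$ kills this function for every choice of the $k_i$. By our hypothesis on $\lambda$, a Laurent polynomial in the $\kappa_i(\varpi_w)$ can have any prescribed jet at $\lambda$ while vanishing to high order at the other exponents. The proposition follows. ∎

Call an exponent $\lambda$ *leading* if $\operatorname{Re}(\lambda_{n-1}/\lambda_n)\ge1$. The next proposition is proved in Appendix B.

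**Proposition 5.5.** *Let $\phi$ be a minimal unramified automorphic form.*

*i) If $\phi$ has no leading exponent, then it is abelian.*

*ii) A leading exponent is either $\lambda^{(n)}(\chi)$ with $\operatorname{Re}\chi\ge1/n$, or $\lambda^{(n-1)}(\chi)$ with $\operatorname{Re}\chi\le1/n$.*

*iii) If $\operatorname{Re}\chi>1/n$, the component of $\phi_N$ with exponent $\lambda^{(n)}(\chi)$ is a linear combination of the functions $\partial_s^k\lambda^{(n)}(\chi\nu^s)|_{s=0}$.*

**5.4.** We now prove Theorem 5.3. We use the theorem of Jacquet and Shalika [JS, II, §4]: the Satake parameters of an isobaric sum of cuspidal representations at almost all places determine its summands. In particular, the Hecke eigenvalues attached to an exponent $\lambda$ determine the multiset $\{\lambda_k\nu^{k-(n+1)/2}\}$. For $\lambda=\lambda^{(j)}(\chi)$ this multiset is
$$\{\chi\nu^{k-(n+1)/2}:1\le k\le n-1\}\cup\{\chi^{1-n}\nu^{(n-1)/2}\}.$$
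It determines $\chi$ unless it is a progression of length $n$ with ratio $\nu$. That happens exactly when $\chi^n\in\{1,\nu^n\}$, and then the eigenvalues are those of a character $\omega\circ\det$ with $\omega^n=1$.

The linear independence now reduces to the case of a single $\chi$. By 5.2 i) we may assume that $\operatorname{Re}\chi\ge1/2$. It then follows from 5.2 ii), since $\Lambda(\chi^n)\neq0$.

Let $\phi\neq0$ be an unramified toroidal form. The Hecke operators preserve the toroidal space, so we may assume that $\phi$ is a generalized eigenvector.

*Case 1.* Suppose that its eigenvalues are those of $\omega\circ\det$. Its exponents then have distinct real parts, and they satisfy $\lambda_{[i]}\in\omega^i\nu^{\mathbb Z}$. By Chebotarev's theorem, choose $v,w$ so that each of $\omega(\varpi_v)$ and $\omega(\varpi_w)$ generates the image of $\omega$.

At the points $\omega^i\nu^k$, the first two factors of $\Xi$ can now vanish only at $1$ and $\nu$. So $\Xi(\omega^i\nu^k)\ne0$ for all $i,k$. By Proposition 5.4, $\phi$ has no exponents. By Proposition 5.5 i) it is abelian, so $\phi=\phi_N=0$. This case does not occur.

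*Case 2.* Otherwise $\phi$ is not abelian. By Proposition 5.5 its eigenvalues are those of $\mathbf E(\chi)$ for a unique $\chi$, and $\chi^n\notin\{1,\nu^n\}$. The involution $g\mapsto{}^tg^{-1}$ preserves the toroidal space, so we may assume that $\operatorname{Re}\chi\ge1/2>1/n$. The only leading exponent is then $\lambda=\lambda^{(n)}(\chi)$.

Since $\Lambda(\chi^n)$ is finite and nonzero, Proposition 5.5 iii) provides constants $b_0,\dots,b_d$, with $b_d\ne0$, such that $\phi-\sum b_k\mathbf E^{(k)}(\chi)$ has no leading exponent. This difference is minimal, hence abelian, hence zero in view of its Hecke eigenvalues. So
$$\phi=\sum_{k\le d}b_k\mathbf E^{(k)}(\chi),$$
and $\mathsf D_\lambda$ has order exactly $d$ along the curve $s\mapsto\lambda^{(n)}(\chi\nu^s)$. By Proposition 5.4, the function
$$\prod_{i=1}^{n-1}\Xi(\chi^i\nu^{is})\tag{5.2}$$
vanishes to order greater than $d$ at $s=0$.

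The factors $1-\chi^i(\varpi_v)$ are nonzero, since $\operatorname{Re}\chi>0$. The factor $1-q_w\chi^i(\varpi_w)$ can vanish only if $\operatorname{Re}\chi^i=1$, which happens for at most one $i$. If $\chi^i=\nu$, then $\Xi(\chi^i)\ne0$. If not, we choose $w$ with $\chi^i(\varpi_w)\ne\nu(\varpi_w)$. Finally, $\Lambda$ has no zero at $\chi^i$ for $i\ge2$, because $\operatorname{Re}\chi^i\ge1$.

Thus (5.2) vanishes to order exactly $m(\chi)$. Hence $d<m(\chi)$, which proves the inclusion.

The criterion for equality follows from 5.2 iii). The quotient $\Lambda_{F'}(\chi\circ N_{F'/F})/\Lambda(\chi)$ is the $L$-function of an Artin representation twisted by $\chi$. For function fields it has no pole in the strip, by Weil's theorem. For $n\le4$ it is a product of Hecke $L$-functions, since all subgroups of $\mathfrak S_4$ are monomial. Theorem 5.3 is proved. ∎

**Corollary 5.6.** *Let $F$ be a function field of genus $g_F$ and class number $h_F$. For every $n\ge3$, the space of unramified toroidal automorphic forms on $PGL_n$ has dimension $2h_F(g_F-1)+2$.*

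*Proof.* The group $\mathfrak X$ has $h_F$ components. The function $\Lambda$ has $2g_F$ zeros on the neutral component and $2g_F-2$ zeros on each of the others. ∎

## Appendix A. Proof of Lemma 4.2

Each character occurring in an abelian toroidal function is a linear combination of right translates of that function, and so is toroidal. It is therefore enough to show that any character $\omega$ of $G(\mathbb A)$ which is trivial on $G(F)$ and $G_{sc}(\mathbb A)$ is trivial on $T(\mathbb A)$ for some anisotropic maximal torus $T$.

Let $P\supset Q$ be the weight and root lattices, let $W$ be the Weyl group, and let $\boldsymbol\mu$ be the centre of $G_{sc}$. The inverse image of $A$ in $G_{sc}$ is an induced torus. Hence the connecting maps $\partial:G(k)\to H^1(k,\boldsymbol\mu)$ are onto for $k=F$ and $k=F_u$. By Poitou–Tate duality there is a class $\xi\in H^1(F,P/Q)$ such that $\omega(g)$ is the product of the local pairings of $\partial g_u$ with $\xi$.

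A cocycle representing $\xi$ gives a homomorphism from the absolute Galois group $\Gamma_F$ to $(P/Q)\rtimes\operatorname{Aut}(\Delta)$, where $\Delta$ is the Dynkin diagram. We identify this group with the stabilizer in $P\rtimes W\rtimes\operatorname{Aut}(\Delta)$ of an alcove of the reflection group $Q\rtimes W$. Let $\Gamma=\operatorname{Gal}(F'/F)$ be the image of $\Gamma_F$.

Let $x$ be the barycentre of a $\Gamma$-orbit of vertices of the alcove, and let $W_x$ be its stabilizer in $Q\rtimes W$. The fixed set of $W_x$ is the affine span of that orbit. So $x$ is the only fixed point of the finite group $\tilde\Gamma=W_x\rtimes\Gamma$.

Let $\tilde\Gamma$ act on the split Cartan subalgebra $\mathfrak t$ through its linear part, and on $F'$ through $\Gamma$. By Chevalley's theorem and Galois descent, $F'[\mathfrak t]^{\tilde\Gamma}$ is a polynomial ring over $F$. Hilbert's irreducibility theorem then gives a regular element $X\in\mathfrak t(F^{sep})$ and a surjection $\rho:\Gamma_F\to\tilde\Gamma$, lifting $\Gamma_F\to\Gamma$, such that $\rho(\sigma)\sigma(X)=X$ for all $\sigma$.

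The image of $X$ in $\mathfrak c$ is rational. By 1.2 iii), $X$ is conjugate to an element of $\mathfrak g(F)$. Let $T$ be the centralizer of this element. The Galois group acts on $X^*(T_{sc})=P$ through the linear part of $\rho$, which has no nonzero invariants. So $T$ is anisotropic.

The translation part of $\rho$ is a cocycle with values in $X^*(T_{sc})$ which lifts $\xi$. For $t\in T(F_u)$ the class $\partial t$ dies in $H^1(F_u,T_{sc})$, so it pairs trivially with $\xi$. Hence $\omega$ is trivial on $T(\mathbb A)$. ∎

## Appendix B. Proof of Proposition 5.5

**B.1.** Fix a finite place $u$ and put $q=q_u$. Let $L_k$ be left translation by the diagonal matrix with entry $\varpi_u$ in position $k$ and $1$ elsewhere. Put
$$y_k=q^{(n+1)/2-k}L_k,\qquad z=q^{(3-n)/2}L_1.$$
Let $p(T)$ be the Hecke polynomial at $u$. Its coefficients are spherical Hecke operators, and it acts on left $N(F_u)$-invariant functions as $\prod_k(T-y_k)$. On functions which are left invariant under the unipotent radical of a standard parabolic subgroup, it factors according to the blocks, by transitivity of the Satake transform. We claim that
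$$p(z)\mathcal W=0,\qquad(y_k-q^{n-1-k}z)\mathcal W=0\quad(k\le n-2).\tag{B.1}$$

The second family of relations holds because $\mathcal W$ is invariant under $SL_{n-2}(\mathbb A)$, by Lemma 5.1.

For the first relation, put $R=\prod_{j>1}N_{1j}$, and let $\mathcal W'$ be the coefficient of $\phi$ along $R$ for $r\mapsto r_{12}$. Lemma 5.1, transported by the outer automorphism, shows that $\mathcal W'$ is left invariant under $C(\mathbb A)$. Hence $p(y_n)\mathcal W'=0$.

Let $\mathcal W_0$ and $\mathcal W_0'$ be the coefficients of $\phi$ along $C$ and $R$ for the matrix entry $(1,n)$. They are left translates of $\mathcal W$ and $\mathcal W'$ by permutation matrices. We may choose these so that $L_2$ on $\mathcal W_0$ corresponds to $L_1$ on $\mathcal W$, and $L_2$ on $\mathcal W_0'$ corresponds to $L_n$ on $\mathcal W'$.

Put $C_0=\prod_{1<i<n}N_{in}$. Expanding along $R$, we see that the coefficient of $\phi$ along $N_{1n}$ is the absolutely convergent sum $\sum_{c\in C_0(F)}\mathcal W_0'(cg)$. Therefore
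$$\mathcal W_0(g)=\int_{C_0(\mathbb A)}\mathcal W_0'(cg)\,dc.$$
This integral transform commutes with the Hecke operators and carries $L_2$ to $qL_2$. So $p(q^{(1-n)/2}L_2)\mathcal W_0'=0$ implies $p(q^{(3-n)/2}L_2)\mathcal W_0=0$. This proves (B.1).

**B.2.** Let $\phi^\flat$ be the constant term of $\phi$ along the parabolic subgroup of type $(1,\dots,1,2)$. By Lemma 5.1, $\mathcal W$ is the Whittaker coefficient of $\phi^\flat$ for the block $GL_2$.

Let $\mathsf P$ be one of the operators in (B.1). Then $\mathsf P\phi^\flat$ has zero Whittaker coefficient. It is therefore left invariant under $N_{n-1,n}(\mathbb A)$, hence under $SL_2(\mathbb A)$. Consequently $\mathsf P$ kills the cuspidal part of $\phi^\flat$. It also kills each component $\phi_\lambda$ of $\phi_N$ with $\lambda_{n-1}\ne\lambda_n$.

On these functions the factors $z-y_k=(1-q^{n-1-k})z$ with $k\le n-2$ are invertible. So they are killed by $p'(z)$, where $p'$ is the quadratic factor of $p$ attached to the block $GL_2$.

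If the cuspidal part were nonzero, passing to a common eigenvector would give a cuspidal representation $\pi$ of $GL_2$ and a quasi-character $\mu$ such that $\mu(\varpi_u)$ is a Satake parameter of $\pi$ for all finite $u$. Then $\pi$ would have the Satake parameters of $\mu\boxplus\omega_\pi\mu^{-1}$, where $\omega_\pi$ is its central character. This contradicts the theorem of Jacquet and Shalika. So the cuspidal part is zero.

Suppose that there is no leading exponent. By Langlands' criterion [MW, I.4.11], the restrictions of the translates of $\phi^\flat$ to $GL_2(\mathbb A)^1$ are square integrable automorphic forms. The residual spectrum of $GL_2$ consists of characters, so $\mathcal W=0$. This proves i).

Let $\lambda$ be a leading exponent and put $\chi=\lambda_1$. We have shown that $\lambda_k=\chi$ for $k\le n-2$, and that
$$(z-y_{n-1})(z-y_n)\phi_\lambda=0.$$
Thus $\chi(\varpi_u)$ equals $\lambda_{n-1}(\varpi_u)$ or $(\lambda_n\nu)(\varpi_u)$ for every finite $u$. By the theorem of Jacquet and Shalika, $\chi=\lambda_{n-1}$ or $\chi=\lambda_n\nu$. Accordingly $\lambda=\lambda^{(n)}(\chi)$ or $\lambda=\lambda^{(n-1)}(\chi)$, and $\lambda_{n-1}/\lambda_n$ is $\chi^n$ or $\chi^{-n}\nu^2$. This proves ii).

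Finally, let $\lambda=\lambda^{(n)}(\chi)$ with $\operatorname{Re}\chi>1/n$. Then $z-y_n$ is invertible on the functions with exponent $\lambda$. Hence $L_k\phi_\lambda=L_1\phi_\lambda$ for all $k\le n-1$. The quotient $\phi_\lambda/\lambda$ is a polynomial in the $\log|a_k|$ which is invariant under the centre. These relations force it to be a polynomial in $\log|a_1\cdots a_{n-1}a_n^{1-n}|$. This is iii). ∎
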